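\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{asu}{Assumption}
\newtheorem{rmk}{Remark}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tL}{\tilde L}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\sd}{\operatorname{sd}}

\title{Micro-randomized Trials with Categorical Treatments and Binary Proximal Outcome: Efficient Estimation and Minimax Sample Size under Serial Dependence}
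\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For micro-randomized trials with categorical treatments and a binary proximal outcome, Lin and Qian (2026) proposed an estimator of the causal excursion effect and a sample size formula. Their power guarantee assumes serially uncorrelated outcomes and exogenous availability. We remove both assumptions. We index dependence over time by a correlation $\rho\in[0,1]$, where $\rho=0$ covers their setting and $\rho=1$ is no restriction. For every $\rho$ we determine the sample size that is asymptotically sufficient for an explicit test and necessary for every test. A scalar recursion gives it up to a relative error $O(\rho^2)$, uniformly in the number $T$ of decision points, and a second recursion gives it exactly at $\rho=1$. For time-constant inputs and $\rho=1$ it has a closed form up to an error exponentially small in $T$, and it exceeds the existing formula by a factor of order $T$. We also derive the semiparametric efficiency bound for the moderated effect, with no working assumptions on carryover or correlation, and give an estimator that attains it. The Drink Less trial serves as an illustration.

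\medskip
\noindent\textbf{Keywords:} binary outcome, categorical treatment, causal excursion effect, micro-randomized trial, minimax test, sample size calculation, semiparametric efficiency
\end{abstract}

\section{Introduction}

Mobile health interventions reach a person many times, typically through prompts on a phone. A micro-randomized trial (MRT) randomizes the prompt at each of these decision points \citep{liao2016}. The usual target of inference is the causal excursion effect (CEE), which compares the short-term outcome under two options at a decision point \citep{boruvka2018,qian2021}. Trials often have several options and a binary outcome. In Drink Less, for instance, two kinds of message were compared with no message, and the outcome was whether the app was opened \citep{bell2023}.

Sample size formulas for MRTs were developed by \citet{liao2016} for continuous outcomes, by \citet{cohn2023} for binary outcomes, and by \citet{lin2025} for categorical treatments. \citet{lin2026} treat categorical treatments together with binary outcomes. Their Theorem~1 shows that an estimator called EMEE-catA is asymptotically normal, and their Theorem~2 gives a power guarantee. The guarantee needs the effects, the success probabilities under no treatment and the availability probabilities as inputs; these are their working assumptions (WA-a)--(WA-c). It also needs no serial correlation in the outcome (WA-d), exogenous availability (WA-e), and a span condition on the control variables. They note that (WA-d) is generally unrealistic and study its failure by simulation. They do not address whether another test could use fewer participants.

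The closest work on efficiency is \citet{cheng2026}. For a binary treatment they obtain the efficiency bound under two working assumptions: the treatment at one decision point does not affect later ones, and the estimating functions are uncorrelated over time. They leave the general bound open, and point to the non-nested moderators as the obstacle.

In this paper, we first derive that general bound, for any number of treatment levels, any outcome window and any moderators, and we construct an estimator that attains it (Theorem~\ref{thm:eff}). Its asymptotic variance is never larger than that of EMEE-catA and can be smaller by an arbitrarily large factor.

Our main results concern sample size. We keep the inputs of \citet{lin2026} and drop (WA-d), (WA-e) and the span condition. For each bound $\rho\in[0,1]$ on the correlation between current and past treatment-contrast residuals, Theorem~\ref{thm:minimax} gives a sample size that suffices and that no valid test can improve on to first order. Theorems~\ref{thm:evaluate} and~\ref{thm:constant} evaluate it. At $\rho=0$ it is at most that of \citet{lin2026}, and it holds for a larger class of distributions. At $\rho=1$ it needs no assumption on dependence, and it shows that their formula cannot hold under (WA-a)--(WA-c) alone, whatever test is used.

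Several of our tools are classical. Projecting out treatment scores goes back to \citet{robins1994}. Conditional moment restrictions with nested conditioning sets were treated by \citet{chamberlain1992}. For non-nested sets, \citet{hristache2011} characterize the bound, under their own conditions, as a limit of bounds for unconditional models, and propose an iterative approximation of the efficient score. Theorem~\ref{thm:eff} is in this line of work; it uses the time ordering of an MRT to show that optimal instruments exist. Growing sets of moments were used for efficient estimation by \citet{donald2003}. Least favorable distributions are familiar from \citet{huber1964}, and extremal couplings of potential outcomes were used to bound variances in single-stage experiments by \citet{aronow2014}.

Section~\ref{sec:def} sets up the problem. Section~\ref{sec:est} treats estimation and Section~\ref{sec:ss} sample size. Section~\ref{sec:data} returns to Drink Less, and Section~\ref{sec:disc} discusses limitations. All proofs are in the Supplementary Material that follows the references.

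\section{Definition and Assumptions}\label{sec:def}

\subsection{Notation}

We observe $n$ independent and identically distributed participants. At decision point $t$ we record a Euclidean vector $X_t$, which contains the availability indicator $I_t$, and then a treatment $A_t\in\{0,\dots,K\}$. If $I_t=0$ then $A_t=0$. The history is $H_t=(X_1,A_1,\dots,A_{t-1},X_t)$, and $p_t(k\mid H_t)=P(A_t=k\mid H_t)$.

For $t\in[T]:=\{1,\dots,T\}$, the proximal outcome $Y_{t,\Delta}\in\{0,1\}$ is a function of $(X_{t+1},A_{t+1},\dots,X_{t+\Delta})$, and $P(I_t=1)>0$. We write $Y_t$ when $\Delta=1$. A participant's data are $H_{T+\Delta}$; if randomization stops at $T$, set $I_t=0$ for $t>T$. The sample mean is $\PP_n$, the $p\times p$ identity is $\II_p$, and $z_u$ is the standard normal $u$-quantile. The norm $|\cdot|$ is the Euclidean or Frobenius norm, and $\|\cdot\|$ is the $L_2$ norm.

\subsection{Potential outcomes and causal excursion effect}

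Let $S_t$ be a subvector of $H_t$ holding the moderators, and write $E_t(\cdot)=E(\cdot\mid S_t,I_t=1)$. Let $Y_{t,\Delta}(\bar A_{t-1},k,\bar0)$ be the outcome if the protocol is followed before $t$, level $k$ is given at $t$, and no treatment is given at the next $\Delta-1$ decision points. As in \citet{lin2026}, we model the CEE by
\begin{equation}\label{eq:cee}
\log\frac{E_t\{Y_{t,\Delta}(\bar A_{t-1},k,\bar0)\}}{E_t\{Y_{t,\Delta}(\bar A_{t-1},0,\bar0)\}}=f_t(S_t)^T\beta_k,\qquad t\in[T],\ k\in[K],
\end{equation}
with $f_t$ known and $\beta=(\beta_1^T,\dots,\beta_K^T)^T\in\RR^{Kp}$. We put $\beta_0=0$.

\subsection{Identification of parameters}

\begin{asu}\label{asu:causal}
Consistency, no interference and sequential ignorability hold. The probabilities $p_t(k\mid H_t)$ are known, and are bounded away from zero when $I_t=1$.
\end{asu}

With $0/0=0$, define
\[
\xi_{tk}=\frac{I_t\one(A_t=k)}{p_t(k\mid H_t)}Y_{t,\Delta}\prod_{j=t+1}^{t+\Delta-1}\frac{\one(A_j=0)}{p_j(0\mid H_j)},\qquad
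r_{tk}(\beta)=e^{-f_t(S_t)^T\beta_k}\xi_{tk}-\xi_{t0},
\]
and let $r_t=(r_{t1},\dots,r_{tK})^T$. Under Assumption~\ref{asu:causal}, $E_t\xi_{tk}=E_t\{Y_{t,\Delta}(\bar A_{t-1},k,\bar0)\}$ \citep[Lemma A.1]{qian2021}. Hence \eqref{eq:cee} says that
\begin{equation}\label{eq:moment}
E_t\{r_t(\beta)\}=0,\qquad t\in[T].
\end{equation}
Our model consists of all laws that have the given randomization probabilities and satisfy \eqref{eq:moment} for some $\beta$. We omit the argument of $r_t$ at the true value $\beta^0$.

\section{Efficient Estimation of CEE for Categorical Treatment}\label{sec:est}

We use one regularity condition. Its second part says that the outcome is not a deterministic function of what precedes it.

\begin{asu}\label{asu:reg}
(a) Each $f_t(S_t)$ is bounded, and $\sum_tE\{I_tf_t(S_t)f_t(S_t)^T\}$ is nonsingular. (b) For all $t$ and $k$, the variable $E_t\{\var(\xi_{tk}\mid H_{t+\Delta-1},A_{t+\Delta-1})\}$ is bounded away from zero.
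\end{asu}

Let $\cA$ be the space of square-integrable sums $\sum_th_t(H_t,A_t)$ with $E(h_t\mid H_t)=0$. For $V$ with mean zero, let
\[
\Pi V=V-\sum_t\{E(V\mid H_t,A_t)-E(V\mid H_t)\}.
\]
Put $G_t=-E_t(\partial r_t/\partial\beta^T)=(E_t\xi_{t0})\,\II_K\otimes f_t(S_t)^T$. The efficient score will be
\begin{equation}\label{eq:score}
\psi^*=\Pi\sum_{t=1}^Td_t^*(S_t)^Tr_t,\qquad\text{where}\qquad E_t(r_t\psi^{*T})=G_t\ \text{ for all }t\in[T].
\end{equation}
These are $T$ coupled linear equations for the $K\times Kp$ instruments $d_t^*$.

The estimator does not need to solve them. For each $t$, choose sequences of functions $\varphi$ of $S_t$ and of $H_t$, bounded by one, whose spans are dense in $L_2$. Indicators of boxes with rational corners work for every law. List all the moments $\varphi(S_t)r_{tk}(\beta)$ and $\varphi(H_t)\{\one(A_t=k)-p_t(k\mid H_t)\}$ in one sequence, and let $\phi(\beta)$ be the vector of the first $J$. Given a $\sqrt n$-consistent $\tilde\beta$, such as EMEE-catA, and $\kappa>0$, set
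\begin{gather}
\hat G=-\PP_n\,\partial\phi(\tilde\beta)/\partial\beta^T,\qquad \hat\Omega=\PP_n\phi(\tilde\beta)\phi(\tilde\beta)^T,\qquad \hat a=(\hat\Omega+\kappa\II_J)^{-1}\hat G,\nonumber\\
\hat\cI=\hat a^T\hat G,\qquad \hat\beta=\tilde\beta+\hat\cI^{-1}\hat a^T\PP_n\phi(\tilde\beta).\label{eq:estimator}
\end{gather}

\begin{thm}[Efficiency bound and its attainment]\label{thm:eff}
Suppose \eqref{eq:cee} and Assumptions~\ref{asu:causal} and~\ref{asu:reg} hold.
\begin{itemize}
\item[(i)] The equations \eqref{eq:score} have a unique solution with $\sum_tE(I_t|d_t^*|^2)<\infty$, up to values irrelevant on $\{I_t=1\}$. The matrix $\cI=E(\psi^*\psi^{*T})$ is nonsingular, and $\cI^{-1}$ is the semiparametric efficiency bound for $\beta$.
\item[(ii)] If $J\to\infty$, $\kappa\to0$ and $J/\kappa=o(n^{1/3})$, then $\hat\beta$ is regular, $\sqrt n(\hat\beta-\beta^0)\to N(0,\cI^{-1})$ in distribution, and $\hat\cI\to\cI$ in probability.
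\item[(iii)] In the positive semidefinite order, $\cI^{-1}$ is at most the asymptotic variance of EMEE-catA, for any bounded control variables and any numerator probabilities. For $K=\Delta=1$ it is also at most that of the log-link estimators of \citet{cheng2026}.
\end{itemize}
\end{thm}

\begin{rmk}[The gain can be arbitrarily large]
Take $T=2$, $K=\Delta=1$, $S_t=\emptyset$, full availability, fair randomization, and a separate effect for each decision point. Let $Y_1$ be an independent fair coin. Given $(H_2,A_2)$, let $Y_2=1$ with probability $1-\epsilon$ if $A_2=A_1$, and with probability $\epsilon$ otherwise. For the second effect, the estimators in (iii) have influence functions $V+h_2(H_2,A_2)$, where $V=4(2A_2-1)Y_2$ and $E(h_2\mid H_2)=0$. Their variances are therefore at least $\var\{E(V\mid H_2)\}=4(1-2\epsilon)^2$. The bound is $\|\Pi V\|^2=16\epsilon(1-\epsilon)$.
\end{rmk}

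\section{Sample Size Formula with Categorical Treatment}\label{sec:ss}

\subsection{Hypothesis, Test Statistic, and Rejection Region}

We adopt the planning setting of \citet{lin2026}. Thus $\Delta=1$, $S_t=\emptyset$, the matrix $(f_1,\dots,f_T)$ has rank $p$, and the randomization probabilities $p_t(k)>0$ at available decision points depend only on $t$. For a contrast matrix $L$ of full row rank and $\tL=L\otimes\II_p$, the null hypothesis is $\mathcal H_0:\tL\beta=0$.

The planner supplies a target $\beta$ with $\tL\beta\ne0$, together with
\begin{equation}\label{eq:inputs}
\tau_t=E(I_t)\in(0,1],\qquad \mu_{tk}=E(Y_t\mid I_t=1,A_t=k)=\mu_{t0}e^{f_t^T\beta_k}\in(0,1).
\end{equation}
This is what (WA-a)--(WA-c) specify; we need no parametric form for $\mu_{t0}$. Write $m_{tk}=\tau_t\mu_{tk}=E\xi_{tk}$ and $\theta_{tk}=\log\mu_{tk}$.

Let $\cP$ be the set of laws of the triples $(I_t,A_t,I_tY_t)_{t\in[T]}$ that respect the randomization. In this section $\cA$ is formed from these triples only. Let $P^\circ$ be the law satisfying \eqref{eq:inputs} under which the triples are independent. Define the residuals
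\[
e_{tk}=\frac{I_t\one(A_t=k)(Y_t-\mu_{tk})}{p_t(k)\,m_{tk}},\qquad \varepsilon_t=(e_{tk}-e_{t0})_{k\in[K]}.
\]
The $e_{tk}$ have mean zero and variance $\omega_{tk}=(1-\mu_{tk})/\{p_t(k)m_{tk}\}$. For $\rho\in[0,1]$, let $\cC_\rho$ be the set of $P\in\cP$ that satisfy \eqref{eq:inputs} and
\begin{equation}\label{eq:rho}
\cov(a^T\varepsilon_t,V)\le\rho\,\sd(a^T\varepsilon_t)\sd(V)
\end{equation}
for all $t$, all $a\in\RR^K$, and all linear combinations $V$ of the entries of $\varepsilon_1,\dots,\varepsilon_{t-1}$. Thus $\cC_1$ contains every law compatible with the inputs.

\begin{rmk}[What $\rho$ measures]\label{rmk:rho}
\citet{lin2026} use (WA-d) and (WA-e) to show that residuals at different decision points are uncorrelated, which places the law in $\cC_0$. The class $\cC_0$ is much larger than that. With $\mu_{tk}(H_t)=E(Y_t\mid H_t,A_t=k)$,
\[
E(\varepsilon_{tk}\mid H_t)=\frac{I_t}{\tau_t}\Big\{\frac{\mu_{tk}(H_t)}{\mu_{tk}}-\frac{\mu_{t0}(H_t)}{\mu_{t0}}\Big\}.
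\]
So $\rho=0$ whenever the relative risks do not depend on the history, however strongly outcomes and availability do. More generally, \eqref{eq:rho} holds if the history explains at most a fraction $\rho^2$ of the variance of each $a^T\varepsilon_t$. The models with serial correlation and with endogenous availability simulated by \citet{lin2026} both have history-free relative risks, so both have $\rho=0$.
\end{rmk}

The arrays of log success probabilities allowed by \eqref{eq:cee} and $\mathcal H_0$ form the linear space
\[
\cN=\{(\alpha_t+f_t^T\beta_k')_{t\in[T],\,0\le k\le K}:\ \alpha\in\RR^T,\ \beta_0'=0,\ \tL\beta'=0\}.
\]
Let $\langle w,\theta\rangle=\sum_{t,k}w_{tk}\theta_{tk}$, and put $c(w)=\sum_t(w_{t1},\dots,w_{tK})^T\otimes f_t$. An array $w$ lies in $\cN^\perp$ exactly when $\sum_{k=0}^Kw_{tk}=0$ for each $t$ and $c(w)$ lies in the row space of $\tL$. In that case $\langle w,\theta\rangle=c(w)^T\beta$.

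Call $w$ \emph{feasible} if $w\in\cN^\perp$ and $\langle w,\theta\rangle=1$. For $w\in\cN^\perp$ and $h\in\cA$, put
\[
\Psi_{w,h}=\sum_{t,k}w_{tk}e_{tk}+h,\qquad \hat\gamma=\sum_{t,k}w_{tk}\log\bar Y_{tk}+\PP_nh.
\]
Here $\bar Y_{tk}$ is the success proportion among participants with $I_t=1$ and $A_t=k$. At histories that are impossible under $P^\circ$ we take $h_t=0$. Let $\hat\sigma^2$ be $\PP_n\Psi_{w,h}^2$ with $\mu_{tk}$ and $m_{tk}$ replaced by $\bar Y_{tk}$ and $\PP_n\xi_{tk}$. Given a planned variance $v$ and a level $\eta$, we reject $\mathcal H_0$ when all $\bar Y_{tk}$ are positive and
\begin{equation}\label{eq:test}
\sqrt n\,\hat\gamma>z_{1-\eta}\max(\hat\sigma,\sqrt v/10).
\end{equation}
The floor on $\hat\sigma$ only guards against degenerate laws. Using $\eta/2$ in each direction gives a two-sided test.

\subsection{Sample Size Formula that is Necessary and Sufficient}

Define
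\begin{equation}\label{eq:vrho}
v_\rho=\min_{w\text{ feasible},\ h\in\cA}\ \max_{P\in\cC_\rho}E_P\Psi_{w,h}^2 .
\end{equation}
The proposed sample size for power $1-b$ is $z^2v_\rho$, where $z=z_{1-\eta}+z_{1-b}$.

Power formulas are normal approximations, and we make this precise by letting the effect shrink. Fix the design, $\tau$, $\rho$ and $\eta,b\in(0,1/2)$. Consider a sequence of inputs with $\tL\beta\to0$ and all $\mu_{tk}$ in a fixed compact subset of $(0,1)$. A sequence of tests is \emph{valid} if, for each $\epsilon>0$, its largest rejection probability over laws satisfying \eqref{eq:cee}, $\mathcal H_0$ and $\min_{t,k}E\xi_{tk}\ge\epsilon$ has upper limit at most $\eta$. Validity thus depends on neither the inputs nor $\rho$ being correct. The \emph{guaranteed power} of a test is its smallest power over laws whose triples have a law in $\cC_\rho$.

\begin{thm}[Type I error control, power guarantee and optimality]\label{thm:minimax}
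Let $\rho\in[0,1]$.
\begin{itemize}
\item[(i)] Let $w$ be feasible, $h\in\cA$ and $v\ge\max_{P\in\cC_\rho}E_P\Psi_{w,h}^2$. In particular, a minimizer of \eqref{eq:vrho} allows $v=v_\rho$. With $n=\lceil z^2v\rceil$, the test \eqref{eq:test} is valid, and its guaranteed power has lower limit at least $1-b$.
\item[(ii)] If $\limsup n/(z^2v_\rho)<1$, then the guaranteed power of every valid sequence of tests has upper limit less than $1-b$. The tests may be randomized and may use covariates.
\item[(iii)] For fixed inputs, consider the non-centrality parameter $n(\tL\beta)^T(\tL\cI^{-1}\tL^T)^{-1}\tL\beta$ of the Wald test based on \eqref{eq:estimator}. Its infimum, over laws that satisfy Assumption~\ref{asu:reg} and whose triples have a law in $\cC_\rho$, equals $n/v_\rho$.
\end{itemize}
\end{thm}

By (iii), a planner who prefers an omnibus Wald test can put $n/v_\rho$ in place of the non-centrality parameter in the calculator of \citet{lin2026}.

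We now evaluate $v_\rho$ with two recursions. For the first, let $\sigma_t^2=\sum_kw_{tk}^2\omega_{tk}$ and
\begin{equation}\label{eq:nu}
\nu_0=0,\qquad \nu_t=\nu_{t-1}+2\rho\sigma_t\sqrt{\nu_{t-1}}+\sigma_t^2,\qquad \bar v_\rho=\min_{w\text{ feasible}}\nu_T.
\end{equation}
For the second, take real multipliers $\lambda=(\lambda_t,\lambda_{tk})$, set $U_{T+1}(s)=s^2$, and let
\begin{equation}\label{eq:U}
\begin{split}
U_t(s)=\max\Big[U_{t+1}(s),\ -\lambda_t+\min_x\sum_{k=0}^K\max_{y\in\{0,1\}}\Big\{&p_t(k)\,U_{t+1}\Big(s+x_k+\frac{w_{tk}(y-\mu_{tk})}{p_t(k)m_{tk}}\Big)\\
&-\lambda_{tk}(y-\mu_{tk})\Big\}\Big],
\end{split}
\end{equation}
where $x\in\RR^{K+1}$ ranges over $\sum_kp_t(k)x_k=0$.

\begin{thm}[Value of the minimax variance]\label{thm:evaluate}
Let $B^2=1/\min_{t,k}\{\tau_tp_t(k)\mu_{tk}(1-\mu_{tk})\}$.
\begin{itemize}
\item[(i)] For all $T$ and $\rho$,
\[
(1-74B^4\rho^2)\,\bar v_\rho\le v_\rho\le\bar v_\rho .
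\]
The value $v=\bar v_\rho$ is allowed in Theorem~\ref{thm:minimax}(i), with $h=0$ and a minimizer $w$ of \eqref{eq:nu}. Moreover, $v_0=\bar v_0$ and $1/v_0=\min_{\vartheta\in\cN}\sum_{t,k}(\theta_{tk}-\vartheta_{tk})^2/\omega_{tk}$.
\item[(ii)] For all $\rho$, we have $(1-\rho^2)v_0+\rho^2v_1\le v_\rho\le v_1$.
\item[(iii)] We have $v_1=\min\{U_1(0)+\sum_t\lambda_t\tau_t\}$, where the minimum is over feasible $w$ and all $\lambda$. The objective is convex in $(w,\lambda)$.
\end{itemize}
\end{thm}

Part (iii) replaces an optimization over exponentially many histories by a convex problem in $O(TK)$ variables, evaluated through a recursion with a scalar state.

\begin{rmk}[Comparison with the existing formula]
The law $P^\circ$ satisfies (WA-d) and (WA-e), so the non-centrality parameter in Theorem~2 of \citet{lin2026} is that of EMEE-catA at $P^\circ$. By Theorem~\ref{thm:eff}(iii) it is at most the efficient one, which at $P^\circ$ is $n/v_0$ (Lemma~\ref{lem:basic}(c) and the proof of Theorem~\ref{thm:minimax}(iii)). With the same reference distribution, our sample size at $\rho=0$ is therefore never larger than theirs, and it holds on all of $\cC_0$.
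\end{rmk}

\subsection{Closed Forms for Constant Inputs and Practical Guidelines}

\citet{lin2026} recommend inputs that are constant in time. Suppose then that $f_t=1$, and that $p_t(k)=p(k)$, $\tau_t=\tau$, $\mu_{tk}=\mu_k$ and hence $\omega_{tk}=\omega_k$. Let $p_*=\min_kp(k)$. Let $\cL$ be the set of $\ell\in\RR^{K+1}$ such that $\sum_{k=0}^K\ell_k=0$, $\sum_k\ell_k\beta_k=1$, and $(\ell_1,\dots,\ell_K)$ lies in the row space of $L$. For $u\in(0,1)$, put $y_k(u)=\one(u>1-\mu_k)$ if $\ell_k\ge0$, and $y_k(u)=\one(u<\mu_k)$ otherwise. Define
\[
F_\ell(u)=\sum_k\frac{\ell_ky_k(u)}{\mu_k},\qquad v_\infty=\frac1\tau\min_{\ell\in\cL}\int_0^1F_\ell(u)^2\,du .
\]

\begin{thm}[Constant inputs]\label{thm:constant}
\leavevmode
\begin{itemize}
\item[(i)] We have $v_0=T^{-1}\min_{\ell\in\cL}\sum_k\ell_k^2\omega_k$. For $\rho<1$, we have $\bar v_\rho=Tv_0/q_T$, where
\begin{equation}\label{eq:q}
q_1=1,\qquad q_t=q_{t-1}+\frac{(1-\rho\sqrt{q_{t-1}})^2}{1-\rho^2}.
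\end{equation}
Also $q_T\le\min(T,\rho^{-2})$.
\item[(ii)] We have
\[
p_*Tv_0\le v_\infty\le v_1\le\frac{v_\infty}{1-(1-p_*)^T}.
\]
\end{itemize}
\end{thm}

Thus $q_T$ is an effective number of decision points. For a comparison of two levels $j$ and $k$, the set $\cL$ is a single point, and
\begin{equation}\label{eq:pair}
\bar v_\rho=\frac{\omega_j+\omega_k}{q_T(\beta_k-\beta_j)^2},\qquad
v_\infty=\frac{\min(\mu_j+\mu_k,\ 2-\mu_j-\mu_k)}{\tau\mu_j\mu_k(\beta_k-\beta_j)^2}.
\end{equation}

These results suggest the following practice. Choose $\rho$ by asking how much the \emph{effect} varies with a participant's history; serial correlation of the outcome alone does not call for $\rho>0$. Then replace $T$ by $q_T$ in the usual calculation. The result never needs to exceed the sample size given by the upper bound in Theorem~\ref{thm:constant}(ii). If $\rho>0$, a longer trial cannot replace participants indefinitely, because $v_\rho\ge\rho^2v_\infty$ for every $T$.

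\section{Data Example}\label{sec:data}

We use the Drink Less inputs reported by \citet{lin2026}. They are $T=30$, $\tau=1$, randomization probabilities $(0.4,0.3,0.3)$, $\mu_0=0.036$, and relative risks $3.27$ and $3.62$. The aim is power $0.8$ for comparing the two messages. We take $\eta=0.025$, which corresponds to their two-sided level $0.05$. They obtain $n=1197$. Formula \eqref{eq:pair} gives the following values, rounded to the nearest ten.

\begin{center}
\begin{tabular}{lcccc}
\toprule
$\rho$ & $0$ & $0.05$ & $0.1$ & $1$\\
\midrule
Effective number of decision points & $30$ & $21.5$ & $15.9$ & $2.9$\\
Sample size & $1200$ & $1670$ & $2260$ & $12270$\\
\bottomrule
\end{tabular}
\end{center}

The first and last columns are necessary as well as sufficient in the sense of Theorem~\ref{thm:minimax}. In the last column, the two bounds on $v_1$ differ by less than one participant, and the effective number is $Tv_0/v_1$. The middle columns use $\bar v_\rho$ and are sufficient.

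The last column is driven by an extreme law. Under it, $13.0\%$ of participants always respond to one message, a disjoint $11.8\%$ always respond to the other, and no one else responds to either. This law matches every input. Yet the asymptotic variance of the EMEE-catA contrast rises from $1.57$ to $17.2$, and the approximate power at $n=1197$ falls to $0.14$.

\section{Discussion}\label{sec:disc}

We obtained the efficiency bound for the CEE without working assumptions on dependence. We also obtained the first-order minimax sample size over the whole range from uncorrelated residuals to arbitrary dependence. What matters for power is moderation of the effect by the past.

Some limitations remain. Our guarantees are asymptotic in $n$, and we have not studied small-sample corrections or the tuning of $J$ and $\kappa$. For $0<\rho<1$ the exact value is the convex problem \eqref{eq:vrho}, and we have no closed form for it. The constant $74B^4$ is crude, so the lower bound in Theorem~\ref{thm:evaluate}(i) is informative only for small $\rho$; it is vacuous for the middle columns above. Sample sizes for moderated effects and for history-dependent randomization are left open.

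\appendix
\begin{center}{\Large\bf Supplementary Material}\end{center}

\section{Technical Details for Section~\ref{sec:est} on Efficiency}

\subsection{Lemmas}

Let $\cF_j=\sigma(H_j)$ and $\cG_j=\sigma(H_j,A_j)$, with $\cG_0$ trivial. Put $D_jV=E(V\mid\cF_j)-E(V\mid\cG_{j-1})$. Let $\cS$ be the orthogonal complement of $\cA$ among mean-zero square-integrable variables. The letter $C$ denotes constants that may depend on the law and on $T$.

\begin{lem}\label{lem:proj}
The map $\Pi=\sum_{j=1}^{T+\Delta}D_j$ is the orthogonal projection onto $\cS$, and bounded elements are dense in $\cS$. A bounded function that has mean zero under every law with the given randomization probabilities belongs to $\cA$.
\end{lem}

\begin{proof}
Expand a mean-zero $V$ into martingale differences along $\cG_0\subset\cF_1\subset\cG_1\subset\cdots$. The differences from $\cF_j$ to $\cG_j$ form its projection on $\cA$, and the others are the $D_jV$. Since $\Pi$ preserves boundedness, bounded elements are dense in $\cS$.

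A law has the given randomization probabilities exactly when all bounded elements of $\cA$ have mean zero under it. Hence $(1+\epsilon s)P$ has them for bounded $s\in\cS$ and small $\epsilon$. A function as in the last claim is therefore orthogonal to $\cS$.
\end{proof}

For $d=(d_t(S_t))_{t\in[T]}$ with values in $\RR^K$, write $R(d)=\sum_td_t^Tr_t$, $\|d_t\|_t^2=E(I_t|d_t|^2)$ and $\|d\|^2=\sum_t\|d_t\|_t^2$. Let $u_t=D_{t+\Delta}r_t$.

\begin{lem}\label{lem:coercive}
The eigenvalues of $E_t(u_tu_t^T)$ are bounded away from zero, and $\|d\|/C\le\|\Pi R(d)\|\le C\|d\|$.
\end{lem}

\begin{proof}
For different $k$, the variables $D_{t+\Delta}\xi_{tk}$ are supported on the disjoint events $\{A_t=k\}$. So $E_t(u_tu_t^T)$ is a diagonal matrix, bounded below by Assumption~\ref{asu:reg}, plus a positive semidefinite matrix that comes from $\xi_{t0}$.

The upper bound on $\|\Pi R(d)\|$ holds because $r_t$ is bounded and vanishes when $I_t=0$. For $j<t$, the term $d_j^Tr_j$ is $\cG_{t+\Delta-1}$-measurable. Therefore
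\[
D_{t+\Delta}R(d)=d_t^Tu_t+\sum_{j>t}D_{t+\Delta}(d_j^Tr_j),
\]
and so $\|d_t\|_t\le C\{\|\Pi R(d)\|+\sum_{j>t}\|d_j\|_j\}$. Backward induction from $t=T$ gives the lower bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eff}}

\textbf{Step 1: Existence of the score.} By Lemma~\ref{lem:coercive}, $E\{\Pi R(d)\,\Pi R(d')\}$ is an inner product equivalent to the one that defines $\|d\|$. Apply the Riesz theorem to each coordinate of the bounded functional $d\mapsto\sum_tE(I_td_t^TG_t)$. It gives a unique $d^*$ such that $\psi^*=\Pi R(d^*)$ satisfies
\begin{equation}\label{eq:key}
E[\{R(d)+h\}\psi^{*T}]=\sum_tE(I_td_t^TG_t)\qquad\text{for all $d$ and all }h\in\cA.
\end{equation}
This is equivalent to \eqref{eq:score}. If $c^T\psi^*=0$, then $G_tc=0$ on $\{I_t=1\}$ for every $t$. Since $E_t\xi_{t0}>0$, Assumption~\ref{asu:reg}(a) gives $c=0$. Thus $\cI$ is nonsingular.

\textbf{Step 2: Submodels.} Fix $c\in\RR^{Kp}$ and a bounded $s\in\cS$. Let $\beta^\epsilon=\beta^0+\epsilon c$, and consider
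\[
\Lambda_i=\prod_{j=1}^i\{1+\epsilon D_js+\gamma_{j-\Delta}(S_{j-\Delta})^Tu_{j-\Delta}\},
\]
where the last term is absent for $j\le\Delta$. The $j$th factor is $\cF_j$-measurable and has mean one given $\cG_{j-1}$. So $\Lambda_{T+\Delta}$, if positive, is the density of a law with the same randomization probabilities. Under this law, restriction \eqref{eq:moment} at $t$ with parameter $\beta^\epsilon$ reads
\[
E_t\{\Lambda_{t+\Delta-1}(1+\epsilon D_{t+\Delta}s)r_t(\beta^\epsilon)\}+E_t\{\Lambda_{t+\Delta-1}r_t(\beta^\epsilon)u_t^T\}\gamma_t=0 .
\]
It involves only $\gamma_1,\dots,\gamma_t$, so we solve for $t=1,\dots,T$ in turn. By induction, the first term is $O(\epsilon)$ and the matrix is $E_t(u_tu_t^T)+O(\epsilon)$, both uniformly. Hence $\gamma_t=\epsilon\dot\gamma_t+O(\epsilon^2)$ uniformly, where
\begin{equation}\label{eq:gamma}
E_t(u_tu_t^T)\dot\gamma_t=G_tc-E_t\Big\{r_t\Big(s+\sum_{j<t}\dot\gamma_j^Tu_j\Big)\Big\}.
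\end{equation}
For small $\epsilon$ we obtain a submodel with parameter $\beta^\epsilon$ and score $s'=s+\sum_t\dot\gamma_t^Tu_t\in\cS$. The score is linear in $(s,c)$, and $E_t(r_ts')=G_tc$ for all $t$.

\textbf{Step 3: The bound.} For these scores, \eqref{eq:key} gives $E(\psi^*s')=\sum_tE(I_td_t^{*T}G_t)c=\cI c$. So $\cI^{-1}\psi^*$ is a gradient of $\beta$. The same identity holds along any smooth submodel: differentiate $E\{R(d)+h\}=0$ for bounded $d$ and $h$, and pass to $L_2$ limits.

Substituting $G_tc=E_t(r_t\psi^{*T}c)$ in \eqref{eq:gamma} and using induction on $t$ gives $\|\dot\gamma\|\le C\|s-c^T\psi^*\|$. Letting $s\to c^T\psi^*$ shows that $c^T\psi^*$ lies in the closure of the scores. A gradient in that closure is the efficient influence function, and by the convolution theorem \citep[Theorem 25.20]{vdv1998} its variance bounds that of every regular estimator from below. This proves (i).

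\textbf{Step 4: Attainment.} Write $\phi=\phi(\beta^0)$, $\Omega=E(\phi\phi^T)$, $G=-E(\partial\phi/\partial\beta^T)$ and $a=(\Omega+\kappa\II_J)^{-1}G$. By \eqref{eq:key}, $G=E(\phi\psi^{*T})$. Hence $a$ minimizes $E|a^T\phi-\psi^*|^2+\kappa|a|^2$.

The coordinates of $\psi^*$ have the form $R(d)+h$, so they lie in the closed span of the listed moments. The minimum therefore tends to zero. It follows that $a^T\phi\to\psi^*$ in $L_2$, that $a^TG\to\cI$, and that $|a|=O(\kappa^{-1/2})$.

The entries of $\phi$ and their first two derivatives are uniformly bounded near $\beta^0$. Thus $|\hat\Omega-\Omega|=O_P(J/\sqrt n)$ and $|\hat G-G|=O_P(\sqrt{J/n})$, while $|G|$ and $|\sqrt n\,\PP_n\phi|$ are $O_P(\sqrt J)$. Consequently
\[
\hat a-a=(\hat\Omega+\kappa\II_J)^{-1}\{\hat G-G-(\hat\Omega-\Omega)a\}=O_P(J\kappa^{-3/2}n^{-1/2})=o_P(J^{-1/2}).
\]
This gives $\hat\cI\to\cI$ in probability and $\sqrt n\,\hat a^T\PP_n\phi=\sqrt n\,\PP_n\psi^*+o_P(1)$. Taylor expansion gives $\PP_n\phi(\tilde\beta)=\PP_n\phi-\hat G(\tilde\beta-\beta^0)+O_P(\sqrt J/n)$. Inserting this in \eqref{eq:estimator}, we get
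\[
\sqrt n(\hat\beta-\beta^0)=\cI^{-1}\sqrt n\,\PP_n\psi^*+o_P(1).
\]
The influence function is a gradient, so $\hat\beta$ is regular by Le Cam's third lemma. This proves (ii).

\textbf{Step 5: Comparison.} Let $\Psi$ be a $Kp$-dimensional estimating function whose coordinates have the form $R(d)+h$, and let $M=-E(\partial\Psi/\partial\beta^T)$ be invertible. By \eqref{eq:key}, $M=E(\Psi\psi^{*T})$. Therefore
\[
\var(M^{-1}\Psi)-\cI^{-1}=\var(M^{-1}\Psi-\cI^{-1}\psi^*)\succeq0 .
\]
The log-link estimating functions of \citet{cheng2026} are sums of multiples of $r_t$ and of $I_t\{A_t-p_t(1\mid H_t)\}$, so they have this form.

For EMEE-catA with numerator probabilities $\tilde p_t$, the part of the equation for $\beta_k$ that contains the outcome is $\sum_t\sum_{l=0}^Kc_{tl}e^{-f_t^T\beta_l}\xi_{tl}$, where
\[
c_{tl}=e^{\sum_j\tilde p_t(j)f_t^T\beta_j}\,\tilde p_t(l)\{\one(l=k)-\tilde p_t(k)\}f_t .
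\]
These coefficients depend only on $S_t$ and sum to zero over $l$, so this part equals $\sum_t\sum_{l\ge1}c_{tl}r_{tl}$. The remaining part has mean zero under every law with the same randomization, because the treatment indicators are centered. It lies in $\cA$ by Lemma~\ref{lem:proj}. This proves (iii). \qed

\section{Technical Details for Section~\ref{sec:ss} on Sample Size Formula}

\subsection{Lemma}

The triples take finitely many values, so $\cP$ is a polytope. Every law that satisfies \eqref{eq:inputs} is supported within the support of $P^\circ$. For such a law let $v(P)=\inf E_P\Psi_{w,h}^2$, the infimum being over feasible $w$ and $h\in\cA$.

\begin{lem}\label{lem:basic}
\leavevmode
\begin{itemize}
\item[(a)] The set $\cC_\rho$ is compact and convex. It contains $P^\circ$, and it contains $(1-\rho^2)P^\circ+\rho^2P$ for each $P\in\cC_1$.
\item[(b)] A function with mean zero under every $P\in\cP$ lies in $\cA$. If $\sum_kw_{tk}=0$ for each $t$, then $\sum_{t,k}w_{tk}(\xi_{tk}/m_{tk}-e_{tk})\in\cA$.
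\item[(c)] We have $E_{P^\circ}\Psi_{w,h}^2=\sum_t\sigma_t^2+E_{P^\circ}h^2$ and $v(P^\circ)=\bar v_0$. Moreover $1/\bar v_0=\min_{\vartheta\in\cN}\sum_{t,k}(\theta_{tk}-\vartheta_{tk})^2/\omega_{tk}$.
\item[(d)] The minimum in \eqref{eq:vrho} is attained, $v(\cdot)$ is concave, and $v_\rho=\max_{P\in\cC_\rho}v(P)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Condition \eqref{eq:rho} is equivalent to $E_P(2Va^T\varepsilon_t-V^2)\le\rho^2\var(a^T\varepsilon_t)$ for all $t$, $a$ and $V$. The left side is linear in $P$, and the right side is fixed by the inputs. The left side is at most $0$ at $P^\circ$, and at most $\var(a^T\varepsilon_t)$ at any $P\in\cC_1$.

(b) The first claim is Lemma~\ref{lem:proj} at a law of full support. The sum in the second claim equals $\sum_tI_tw_{tA_t}/\{\tau_tp_t(A_t)\}$, whose $t$th term has mean zero given $H_t$.

(c) Under $P^\circ$, the $e_{tk}$ are uncorrelated and lie in $\cS$. This gives the first two claims. Let $\vartheta$ attain the displayed minimum, and call its value $D$. For feasible $w$, the Cauchy--Schwarz inequality gives $1=\langle w,\theta-\vartheta\rangle^2\le D\sum_t\sigma_t^2$. Equality holds at $w_{tk}=(\theta_{tk}-\vartheta_{tk})/(D\omega_{tk})$, which is feasible by the normal equations.

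(d) By (c), the objective in \eqref{eq:vrho} is coercive, so its minimum is attained. The function $v(\cdot)$ is an infimum of linear functions, hence concave and upper semicontinuous. Finally, $E_P\Psi_{w,h}^2$ is continuous, convex in $(w,h)$ and linear in $P$, and $\cC_\rho$ is compact and convex. The minimax theorem \citep{sion1958} lets us exchange the minimum and the maximum.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:minimax}}

Along the sequence of inputs, the distance from $\theta$ to $\cN$ tends to zero. Hence $v_\rho\ge\bar v_0\to\infty$ by Lemma~\ref{lem:basic}. Also, the atoms of $P^\circ$ are bounded away from zero.

\textbf{Step 1: Sufficiency.} Put $(w',h')=(w,h)/\sqrt v$. Since $E_{P^\circ}\Psi_{w',h'}^2\le1$, Lemma~\ref{lem:basic}(c) shows that $w'$ and $h'$ are bounded along the sequence.

Take any laws $P_n\in\cP$ whose means $E\xi_{tk}$ are bounded away from zero. Let $\theta_n$ and $\Psi_n$ be $\theta$ and $\Psi_{w',h'}$ computed from the margins of $P_n$. Then $\Psi_n$ is bounded and has mean zero. Taylor expansion gives
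\[
\hat\gamma/\sqrt v=\langle w',\theta_n\rangle+\PP_n\Psi_n+O_P(1/n).
\]
It suffices to consider subsequences along which $E\Psi_n^2\to\sigma^2$. Along them, $\hat\sigma^2/v\to\sigma^2$ in probability. Also $\sqrt n\,\PP_n\Psi_n\to\sigma Z$ in distribution, with $Z$ standard normal, by the Lindeberg theorem or, if $\sigma=0$, by Chebyshev's inequality.

Under $\mathcal H_0$ we have $\langle w',\theta_n\rangle=0$. The rejection probability tends to $P\{\sigma Z>z_{1-\eta}\max(\sigma,0.1)\}\le\eta$.

If $P_n\in\cC_\rho$, then $\sigma\le1$ and $\sqrt n\langle w',\theta_n\rangle=\sqrt{n/v}\to z$. The power has lower limit at least $P(z+\sigma Z>z_{1-\eta})\ge1-b$. As the laws $P_n$ were arbitrary, both statements hold uniformly. This proves (i).

\textbf{Step 2: A nearby null law.} A test may ignore observations, so for (ii) we may assume $n/(z^2v_\rho)\to\delta\in(0,1)$. Fix $\epsilon>0$ with $\delta<1-\epsilon$. Let $P^*$ maximize $v(\cdot)$ on $\cC_\rho$, and put $P'=(1-\epsilon)P^*+\epsilon P^\circ\in\cC_\rho$. Then $v(P')\ge(1-\epsilon)v_\rho$, and the atoms of $P'$ are bounded away from zero. We take all other covariates to be constant, so a test sees only the triples.

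Let $\Psi'$ attain $v(P')$. Put $s=\Psi'/v(P')$ and $r^2=1/v(P')$, so that $r\to0$. Then $E_{P'}s=0$ and $E_{P'}s^2=r^2$, so $s=O(r)$ uniformly on the support. For $w\in\cN^\perp$ and $h\in\cA$, the function $\Psi_{w,h}-\langle w,\theta\rangle\Psi'$ is a direction in which $\Psi'$ may be varied. It is therefore orthogonal to $\Psi'$, which gives
\begin{equation}\label{eq:foc}
E_{P'}(s\Psi_{w,h})=\langle w,\theta\rangle .
\end{equation}
Taking $w=0$ shows that $(1-s)P'\in\cP$ for small $r$. Under this law $\xi_{tk}$ has mean $m_{tk}(1-u_{tk})$, where $u_{tk}=E_{P'}(s\xi_{tk})/m_{tk}=O(r)$. By \eqref{eq:foc} and Lemma~\ref{lem:basic}(b), $\langle w,u\rangle=\langle w,\theta\rangle$ for all $w\in\cN^\perp$. That is, $\theta-u\in\cN$.

Let $P^{\circ\circ}$ be the law with independent triples, availability $\tau_t$, and success probabilities $\mu_{tk}(e^{-u_{tk}}+u_{tk})$. These equal $\mu_{tk}+O(r^2)$. Define
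\[
Q=(1-s)P'+P^{\circ\circ}-P^\circ .
\]
For small $r$ this is a probability law. It lies in $\cP$, because every $h\in\cA$ has mean zero under it. Further, $E_Q\xi_{tk}=m_{tk}e^{-u_{tk}}$. Since $\cN$ contains every array that depends only on $t$, the log success probabilities of $Q$ lie in $\cN$. So $Q$ satisfies \eqref{eq:cee} and $\mathcal H_0$ exactly, and its means $E_Q\xi_{tk}$ are bounded away from zero.

\textbf{Step 3: Necessity.} Put $x=dP'/dQ-1=s+O(r^2)$. Then $E_Qx=0$, $E_Qx^2=r^2\{1+o(1)\}$, and $x=O(r)$ uniformly. Pass to a subsequence along which $nr^2\to\varsigma^2$; then $0<\varsigma^2\le\delta z^2/(1-\epsilon)<z^2$.

Under $Q$, the log likelihood ratio $\sum_{i=1}^n\log(1+x_i)$ converges in distribution to $N(-\varsigma^2/2,\varsigma^2)$. By Le Cam's third lemma, under $P'$ it converges to $N(\varsigma^2/2,\varsigma^2)$. The Neyman--Pearson lemma now bounds the limiting power of a valid test at $P'$ by
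\[
\Phi(\varsigma-z_{1-\eta})\le\Phi\big(z\sqrt{\delta/(1-\epsilon)}-z_{1-\eta}\big)<1-b,
\]
where $\Phi$ is the standard normal distribution function. This proves (ii).

\textbf{Step 4: The Wald test.} Let $\Gamma=\tL\cI^{-1}\tL^T$ and $\chi=(\tL\beta)^T\Gamma^{-1}\tL\beta$. We have $r_{tk}/m_{t0}=\xi_{tk}/m_{tk}-\xi_{t0}/m_{t0}$. So Lemma~\ref{lem:basic}(b) and \eqref{eq:key} give $E(\Psi_{w,h}\psi^*)=c(w)$ whenever the rows of $w$ sum to zero.

For feasible $w$, write $c(w)=\tL^Tx$, so that $x^T\tL\beta=1$. Projection on $\psi^*$ and the Cauchy--Schwarz inequality give $E\Psi_{w,h}^2\ge x^T\Gamma x\ge1/\chi$. Taking a minimizer of \eqref{eq:vrho} yields $\chi\ge1/v_\rho$.

Conversely, $P'$ has no covariates and satisfies Assumption~\ref{asu:reg}. At $P'$, take $x=\Gamma^{-1}\tL\beta/\chi$. Then $x^T\tL\cI^{-1}\psi^*$ equals some $\Psi_{w,h}$ with $c(w)=\tL^Tx$. This $w$ is feasible, and the variance is $1/\chi$. Hence $1/\chi=v(P')\ge(1-\epsilon)v_\rho$. Letting $\epsilon\to0$ proves (iii). \qed

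\subsection{Proof of Theorem~\ref{thm:evaluate}}

Fix a feasible $w$, and write $\sum_kw_{tk}e_{tk}=\sigma_t\zeta_t$, where $\zeta_t$ is a linear combination of the entries of $\varepsilon_t$ with variance one. If $\sigma_t=0$, choose any such combination. At most one of the $e_{tk}$ is nonzero, and $|e_{tk}|\le B\sqrt{\omega_{tk}}$. Hence $|\zeta_t|\le B$.

\textbf{Step 1: Upper bound.} On $\cC_\rho$, condition \eqref{eq:rho} and induction give $E(\sum_{j\le t}\sigma_j\zeta_j)^2\le\nu_t$. So $\max_{P\in\cC_\rho}E_P\Psi_{w,0}^2\le\nu_T$, and $v_\rho\le\bar v_\rho$.

\textbf{Step 2: A dual vector.} There is a unit vector $x\in[0,\infty)^T$ such that
\begin{equation}\label{eq:dual}
\sum_t\sigma_t(x_t+\rho|x_{<t}|)\ge\sqrt{\nu_T},\qquad x_{<t}=(x_1,\dots,x_{t-1}).
\end{equation}
For $T=1$ take $x=1$. Given $x$ for $T-1$, use $(x\cos\alpha,\sin\alpha)$. The left side is then at least $(\sqrt{\nu_{T-1}}+\rho\sigma_T)\cos\alpha+\sigma_T\sin\alpha$. Its maximum over $\alpha\in[0,\pi/2]$ is $\{(\sqrt{\nu_{T-1}}+\rho\sigma_T)^2+\sigma_T^2\}^{1/2}\ge\sqrt{\nu_T}$.

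\textbf{Step 3: A nearly least favorable law.} The case $\rho=0$ follows from Step 1 and Lemma~\ref{lem:basic}, so assume $0<74B^4\rho^2<1$. We construct $P$ one decision point at a time. Given the earlier triples, let the $t$th triple have its $P^\circ$ law multiplied by $1+\rho g_t\zeta_t$. Here $g_t$ is a function of the earlier triples with
\[
Eg_t=0,\qquad Eg_t^2\le1,\qquad |g_t|\le1/(\rho B).
\]
Since $E_{P^\circ}(\zeta_t\mid I_t,A_t)=0$, this is a conditional law, and it changes only the distribution of $Y_t$ given $(I_t,A_t)$. Since $Eg_t=0$, each triple keeps its marginal law.

Given the earlier triples, $a^T\varepsilon_t$ has mean $\rho g_tE_{P^\circ}(a^T\varepsilon_t\zeta_t)$. The standard deviation of this mean is at most $\rho\sd(a^T\varepsilon_t)$. Thus $P\in\cC_\rho$. In particular, $\zeta_t$ has conditional mean $\rho g_t$.

Let $\iota_t=\zeta_t-E(\zeta_t\mid\cG_t)$. We have $E(\zeta_t\mid\cG_t)=\rho g_tE_{P^\circ}(\zeta_t^2\mid I_t,A_t)$, whose second moment is at most $\rho^2B^2$. Hence
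\[
1-\rho^2B^2\le E\iota_t^2\le1,\qquad |\iota_t|\le2B,\qquad E\iota_t^4\le4B^2 .
\]
Put $N_t=\sum_{j\le t}x_j\iota_j$. If $x_{<t}=0$, take $g_t=0$. Otherwise let $Z_t=N_{t-1}/|x_{<t}|$, let $Z_t'$ be $Z_t$ clipped to $[-c,c]$ with $c=1/(2\rho B)$, and take $g_t=Z_t'-EZ_t'$. This $g_t$ has the three required properties.

Martingale differences $X_j$ satisfy $\|\sum_jX_j\|_4^2\le3\sum_j\|X_j\|_4^2$ \citep[Theorem 2.1]{rio2009}. So $EZ_t^4\le36B^2$. Also $Z_t^2-Z_tZ_t'=|Z_t|(|Z_t|-c)_+\le Z_t^4/(4c^2)$. Using $B\ge1$, we obtain
\[
E(g_tZ_t)=E(Z_t'Z_t)\ge1-\rho^2B^2-36\rho^2B^4\ge1-37B^4\rho^2 .
\]

\textbf{Step 4: Lower bound.} The variable $N_T$ lies in $\cS$, and $EN_T^2\le1$. For every $h\in\cA$, therefore,
\[
\|\Psi_{w,h}\|\ge E(\Psi_{w,h}N_T)=\sum_t\sigma_t\{x_tE\iota_t^2+\rho E(g_tN_{t-1})\}\ge(1-37B^4\rho^2)\sqrt{\nu_T},
\]
where the last step uses \eqref{eq:dual}. Squaring and minimizing over $w$ proves the lower bound in (i). The formula for $v_0$ is Lemma~\ref{lem:basic}(c).

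Part (ii) follows from $\cC_\rho\subset\cC_1$ and Lemma~\ref{lem:basic}(a) and (d), by mixing $P^\circ$ with a maximizer of $v(\cdot)$ on $\cC_1$.

\textbf{Step 5: The recursion for $\rho=1$.} The set $\cC_1$ is cut out of the polytope $\cP$ by the linear constraints $EI_t=\tau_t$ and $E(m_{tk}e_{tk})=0$. Linear programming duality gives
\[
\max_{P\in\cC_1}E_P\Psi_{w,h}^2=\min_\lambda\Big[\sum_t\lambda_t\tau_t+\max_{P\in\cP}E_P\Big\{\Psi_{w,h}^2-\sum_t\lambda_tI_t-\sum_{t,k}\lambda_{tk}m_{tk}e_{tk}\Big\}\Big].
\]
The inner maximum is the value of a finite decision tree. At each history one chooses $I_t$. If $I_t=1$, then $A_t$ is drawn from $p_t$ and one chooses $Y_t$.

Now minimize this value over $h$ for fixed $(w,\lambda)$. Each history has its own variables $x_k=h_t(\text{history},k)$, subject only to $\sum_kp_t(k)x_k=0$. The value at a node is nondecreasing in the values at its children, so the minimization can be done node by node, backward in time. Let $s$ be the sum of the terms of $\Psi_{w,h}$ before $t$. By induction, the minimal value from $t$ on, excluding multiplier terms already incurred, is $U_t(s)$. The two branches in \eqref{eq:U} correspond to $I_t=0$ and $I_t=1$.

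Each minimum over $x$ is attained because $U_{t+1}(s)\ge s^2$. Maxima, sums, affine substitutions and partial minimization preserve convexity, so $U_t$ is jointly convex in $(s,w,\lambda)$. Minimizing over $w$ and $\lambda$ proves (iii). \qed

\subsection{Proof of Theorem~\ref{thm:constant}}

Write $w_t=(w_{t0},\dots,w_{tK})$. An array whose rows sum to zero is feasible exactly when $\sum_tw_t\in\cL$.

\textbf{Step 1: The effective number of decision points.} Let $\ell^*$ minimize $\sum_k\ell_k^2\omega_k$ on $\cL$, and call the minimum $\sigma_*^2$. By the triangle inequality, $\sum_t\sigma_t\ge\sigma_*$ for each feasible $w$. Every nonnegative sequence $(\sigma_t)$ with sum $\sigma_*$ arises, from $w_t=\sigma_t\ell^*/\sigma_*$. The function $\nu_T$ is nondecreasing and homogeneous of degree two in $(\sigma_t)$. Hence $\bar v_\rho=\sigma_*^2/q_T$, where we now define $1/q_t$ as the minimum of $\nu_t$ subject to $\sum_{j\le t}\sigma_j=1$.

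We have $\nu_t\ge\sum_{j\le t}\sigma_j^2$ and $\sqrt{\nu_t}\ge\sqrt{\nu_{t-1}}+\rho\sigma_t$. These give $q_t\le\min(t,\rho^{-2})$. Putting all the weight on one decision point gives $q_t\ge1$. With $q=q_{t-1}$,
\[
\frac1{q_t}=\min_{0\le\alpha\le1}\Big\{\frac{\alpha^2}{q}+\frac{2\rho\alpha(1-\alpha)}{\sqrt q}+(1-\alpha)^2\Big\}.
\]
The unconstrained minimizer is $\alpha=(q-\rho\sqrt q)/(q+1-2\rho\sqrt q)$. It lies in $[0,1]$ because $1\le q\le\rho^{-2}$. Substitution gives $q_t=(q+1-2\rho\sqrt q)/(1-\rho^2)$, which is \eqref{eq:q}. At $\rho=0$ we get $q_T=T$. This proves (i).

\textbf{Step 2: Lower bounds in (ii).} The summands of $F_\ell$ are nondecreasing in $u$, so they are nonnegatively correlated when $u$ is uniform. Also $\int F_\ell=\sum_k\ell_k=0$. Hence $\int F_\ell^2\ge\sum_k\ell_k^2(1-\mu_k)/\mu_k\ge\tau p_*\sum_k\ell_k^2\omega_k$. This gives $v_\infty\ge p_*Tv_0$. It also shows that the minimum defining $v_\infty$ is attained, since $\int F_\ell^2$ is continuous in $\ell$.

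Given a feasible $w$, let $\ell=\sum_tw_t$. For each participant draw, once and independently, $I\sim\text{Bernoulli}(\tau)$ and $U$ uniform on $(0,1)$. Set $I_t=I$ and $Y_t=y_{A_t}(U)$ for all $t$. This law is in $\cC_1$. Treatments are still randomized given $(I,U)$, so $E(h\mid I,U)=0$ and $E(\Psi_{w,h}\mid I,U)=IF_\ell(U)/\tau$. Jensen's inequality gives $E\Psi_{w,h}^2\ge\tau^{-1}\int F_\ell^2\ge v_\infty$. Hence $v_1\ge v_\infty$.

\textbf{Step 3: Centering.} Let $\ell$ attain $v_\infty$. The step function $F_\ell$ is nondecreasing and nonconstant, with integral zero. So there are $u_0\in(0,1)$ and $\alpha\in[0,1]$ such that $\alpha F_\ell(u_0-)+(1-\alpha)F_\ell(u_0+)=0$. Put
\[
\bar y_k=\alpha y_k(u_0-)+(1-\alpha)y_k(u_0+),\qquad F^{(k)}(u)=\ell_k\{y_k(u)-\bar y_k\}/\mu_k .
\]
Then $\sum_k\ell_k\bar y_k/\mu_k=0$ and $\sum_kF^{(k)}=F_\ell$. Each $F^{(k)}$ is nondecreasing, is nonpositive below $u_0$, and is nonnegative above $u_0$.

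\textbf{Step 4: An estimating function.} We use one observation per treatment level. Generate auxiliary labels $A_t'$ as follows. If $I_t=1$, let $A_t'=A_t$ with probability $p_*/p(A_t)$. If $I_t=0$, let $A_t'$ take each level with probability $p_*$. In all other cases leave $A_t'$ blank. Given $I_t$ and everything earlier, each level then has probability $p_*$.

Let $V_k=I_t\ell_k(Y_t-\bar y_k)/\mu_k$ at the last $t$ with $A_t'=k$, and let $V_k=0$ if there is no such $t$. Put
\[
\pi=1-(1-p_*)^T,\qquad c_t=p_*(1-p_*)^{T-t}/\pi,\qquad w_t=c_t\ell,\qquad \tilde\Psi=\sum_kV_k/(\tau\pi).
\]
The $c_t$ sum to one, so $w$ is feasible. For every $P\in\cP$,
\[
E\tilde\Psi=\sum_{t,k}\frac{c_t\ell_k}{\tau\mu_k}(E\xi_{tk}-\bar y_kEI_t)=\sum_{t,k}\frac{w_{tk}E\xi_{tk}}{m_{tk}},
\]
because the terms in $\bar y_k$ cancel. By Lemma~\ref{lem:basic}(b), the conditional expectation of $\tilde\Psi$ given the triples equals $\Psi_{w,h}$ for some $h\in\cA$. By Jensen's inequality, $E\Psi_{w,h}^2\le E\tilde\Psi^2$.

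\textbf{Step 5: Upper bound in (ii).} Let $P\in\cC_1$. The law of $V_k$ is a mixture of the law of $F^{(k)}(U)$, with weight $\tau\pi$, and a point mass at zero. Writing $V^+$ for the positive part,
\[
E(V_j^+V_k^+)\le\int_0^\infty\!\!\int_0^\infty\min\{P(V_j>x),P(V_k>y)\}\,dx\,dy=\tau\pi\int_0^1(F^{(j)})^+(F^{(k)})^+\,du .
\]
The equality holds because both functions are nondecreasing. The same bound holds for the negative parts. Now $V_jV_k\le V_j^+V_k^++V_j^-V_k^-$, while $F^{(j)}$ and $F^{(k)}$ have opposite signs only on a null set. Therefore $E(V_jV_k)\le\tau\pi\int F^{(j)}F^{(k)}$. Summing over $j$ and $k$ gives
\[
E\tilde\Psi^2\le\frac1{\tau\pi}\int_0^1F_\ell^2\,du=\frac{v_\infty}{\pi}.
\]
This holds for every $P\in\cC_1$, so $v_1\le v_\infty/\pi$. \qed

\end{document}
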